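# The Two-Point Function of a Single Branched Polymer

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the large-momentum envelope of the two-point function of an individual branched polymer, including its constant, for generic and non-generic branching in any target dimension. The power is $p^{-4}$ whatever the Hausdorff dimension $d_H$. The dimension appears in a logarithmic factor, whose exponent is $4/d_H$. We also show that the polymer is a Salem set, and we bound the averaged two-point function at finite volume for arbitrary branching weights.

## 1 Introduction

A branched polymer is a random tree placed in $\mathbb R^d$ with independent bond vectors. The standard theory can be found in [1].

Aoki et al. [2] argued that its two-point function falls off like $p^{-4}$, and linked this power to the Hausdorff dimension four. Ambjørn, Durhuus and Jonsson [3] replied that the grand canonical propagator is
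$$G_\mu(p)\sim \frac1{\sqrt{\Delta\mu}+p^2},\tag{1}$$
that $p^{-4}$ belongs to its $\mu$-derivatives and to the canonical ensemble, and that $d_H=4$ can be derived without it. All these functions are averages, with different weights on the volume, of
$$S(p)=|\hat\rho(p)|^2,\qquad \hat\rho(p)=\int e^{ip\cdot y}\rho(dy),$$
where $\rho$ is the density of the polymer. In this note we find how $S$ behaves before any average is taken, and how $d_H$ is encoded in it.

The scaling limits we consider are Lévy trees embedded by Brownian motion [4, 5]. They are labelled by a branching mechanism
$$\psi(\lambda)=a\lambda+\beta\lambda^2+\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,\pi(dx),$$
with $a,\beta\ge0$ and $\int\min(x,x^2)\pi(dx)<\infty$. The measure $\pi$ describes vertices of very large order. Let $\alpha_-\le\alpha_+\le2$ be the lower and upper limits of $\log\psi(\lambda)/\log\lambda$ as $\lambda\to\infty$. We assume $\alpha_->1$ and no other regularity. Put
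$$d_H=\frac{2\alpha_+}{\alpha_+-1},\qquad d_P=\frac{2\alpha_-}{\alpha_--1}.$$
By [5], the tree has Hausdorff dimension $d_H/2$, and packing and upper box dimension $d_P/2$. Its image has Hausdorff dimension $\min(d,d_H)$.

We write $\mathbb N$ for the $\sigma$-finite law of $\rho$, and $V$ for the total mass of $\rho$. The weight $e^{-\Delta\mu V}$ gives the grand canonical ensemble, and conditioning on $V$ gives the canonical one. Generic polymers have $\psi=\lambda^2/2$, and for $V=1$ their density is Aldous's integrated super-Brownian excursion (ISE) [6]. Stable polymers have $\psi\propto\lambda^{1/(1-\gamma)}$, with entropy exponent $0<\gamma\le1/2$ and $d_H=2/\gamma$.

We establish three statements, of which the first is the main one. From here on, $\sim$ means that the ratio tends to one.

**(i)** *Let $I_0$ be the modified Bessel function and define*
$$\Psi(\lambda)=\frac{\beta\lambda^2}2+\int_0^\infty\log I_0(\lambda x)\,\pi(dx),\qquad K_V(L)=\inf_{\lambda>0}\frac{L+V\Psi(\lambda)}{\lambda}.$$
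*For every $d\ge1$ and $\mathbb N$-almost every polymer,*
$$\max_{|p|\le R}\,p^4S(p)\sim4K_V(d\log R)^2,\qquad R\to\infty.\tag{2}$$
*Consequently*
$$\limsup_{R\to\infty}\frac{\log\max_{|p|\le R}p^4S(p)}{\log\log R}=\frac4{d_H},\tag{3}$$
*and the lower limit is $4/d_P$. For stable polymers of any fixed volume, almost surely*
$$\max_{|p|\le R}\,p^4S(p)\sim4\Big(\frac{V\Psi(1)}{1-\gamma}\Big)^{2-2\gamma}\Big(\frac{d\log R}{\gamma}\Big)^{2\gamma}.\tag{4}$$
*For ISE the right-hand side is $4d\log R$.*

Since (2) holds polymer by polymer, it is not affected by the weight given to the volume. The power $p^{-4}$ occurs for every $d_H\in[4,\infty)$, so it says nothing about the dimension. One has $d_H=4$ if and only if the limit (3) equals one. This criterion works even when $d<4$.

The proposed link between Fourier decay and dimension does hold if the polymer may be reweighted. The Fourier dimension of a compact set is the supremum of those $\theta\le d$ for which it carries a probability measure $\nu$ with $|\hat\nu(p)|^2=O(|p|^{-\theta})$. It never exceeds the Hausdorff dimension, and the set is called Salem when the two agree.

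**(ii)** *Let $W$ be $d$-dimensional Brownian motion indexed by a compact real tree of finite upper box dimension, and let $E$ be a nonempty compact subset of the tree. Almost surely $W(E)$ is a Salem set of dimension $\min(d,2\dim_HE)$. In particular, each of the polymers above is a Salem set of dimension $\min(d,d_H)$.*

The last statement concerns the discrete model and makes no assumption on the branching weights.

**(iii)** *Consider labelled trees with $N\ge10$ vertices, weighted by any function of the vertex orders, and a symmetric bond distribution with characteristic function $\phi=\phi(p)$. Condition on the orders $n_v+1$ and set*
$$s=\frac1{N-2}\sum_vn_v(n_v-1),\qquad\varepsilon=\frac1N+3\sqrt{\frac sN}.$$
*Whenever $0\le\phi<1$,*
$$\Big(1-\frac{2\varepsilon}{1-\phi}\Big)B\le\frac{\langle S(p)\rangle}N\le B,\qquad B=\frac{1+\phi}{1-\phi}+\frac{s\phi^2}{(1-\phi)^2}.\tag{5}$$

For bonds of finite variance, the random walk ($s=0$) gives $p^{-2}$. Any branching gives $p^{-4}$ in the window $\varepsilon\ll1-\phi\ll\min(1,s)$.

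The closest earlier results concern averages. Devroye and Janson [7] proved $\langle S\rangle/N^2\le C/(1+Np^4)$ for conditioned Galton–Watson trees of finite variance, with a constant depending on the model. Burda et al. [8] observed that the averaged intrinsic two-point function of stable trees has the same short-distance power as in the generic case. The almost sure geometry of $\rho$ has been studied through its dimensions and exact gauge functions [5, 9]. We know of no earlier sharp almost sure law for $\hat\rho$, even for ISE. Statement (ii) extends Kahane's theorem [10] from intervals to trees.

Several ingredients are borrowed. Eq. (9) below is a Fourier version of the Tanaka formula for superprocesses [11]. The problem in (i) is analogous to Halász's theorem on random trigonometric polynomials [12], and $\log I_0$ enters as it does for random Euler products [13]. Our lower bound adapts the truncated second moment method for the random energy model [14]. Matching bounds like the one behind (ii) are used for complex multiplicative chaos [15], and related Gaussian bounds follow from the Lee–Yang property [16]. The count behind (iii) is a case of a known formula [17, Lemma 3.2], combined with the birthday problem as in [18].

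## 2 Explanation

We first prove (2) for a Poisson gas of polymers and then isolate one of them. Let $Z_t$ be super-Brownian motion with mechanism $\psi$, started from $r\delta_0$. Put $\rho_t=\int_0^tZ_{t'}dt'$ and $V_t=\rho_t(1)$. Until the gas is removed, $\rho=\rho_\infty$ and $V=V_\infty$. We use two known facts.

(A) The process $Z$ is càdlàg, dies in finite time and has bounded range [9, Section 1]. The measure $\rho$ is the sum of the atoms of a Poisson process of intensity $r\mathbb N$, and $\mathbb N(1-e^{-\theta V})=\psi^{-1}(\theta)$ [4].

(B) The jumps of $Z$ are point masses $x_i\delta_{y_i}$ at times $t_i$. Their point process $J$ has compensator $\hat J=dt\,Z_t(dy)\,\pi(dx)$. For $f\in C_b^2$,
$$Z_t(f)=rf(0)+\rho_t(\tfrac12\nabla^2f-af)+M^c_t(f)+\int_{[0,t]}xf(y)\,d(J-\hat J),\tag{6}$$
where the $M^c(f)$ are continuous martingales with $\langle M^c(f),M^c(f')\rangle_t=2\beta\rho_t(ff')$ [19].

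Write $F(p)=\frac12p^2\hat\rho(p)$ and $F^*(R)=\max_{|p|\le R}|F(p)|$. We have to show that $F^*(R)\sim K_V(d\log R)$. Constants implicit in $O(\cdot)$ may be random but are almost surely finite.

**The function $K$.** Let $\ell=\log I_0$. We have
$$I_0(z)=\frac1{2\pi}\int_0^{2\pi}e^{z\cos u}du=\prod_k\big(1+z^2/\zeta_k^2\big),$$
where the $\zeta_k$ are the positive zeros of the Bessel function $J_0$. Hence $\ell$ is convex, $\ell'(z)/z$ decreases, and $\ell(z)\le\min(z,z^2/4)$. Moreover $\ell(z)$ is comparable to $\min(z,z^2)$, so $\Psi$ is comparable to $\psi$ on $[1,\infty)$. For $q\ge1$,
$$q\Psi(\lambda)\le\Psi(q\lambda)\le q^2\Psi(\lambda),\qquad\Psi'(q\lambda)\le q\Psi'(\lambda).\tag{7}$$

Abbreviate $\Phi=V\Psi$ and $K=K_V$, and define $\lambda_L$ by $\Phi(\lambda_L)=L$. Since $\Phi(\lambda)/\lambda$ increases,
$$L/\lambda_L\le K(L)\le2L/\lambda_L.\tag{8}$$
Also $K(L)\le K(qL)\le qK(L)$.

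By convexity $\lambda_L$ is comparable to $\psi^{-1}(L)$ for large $L$. Thus $\lambda_L\to\infty$, and $\lambda_L=O(L^{1-\eta})$ for some $\eta>0$. Putting $L=\psi(\lambda)$ in (8) shows that $\log K(L)/\log L$ has upper and lower limits $1-1/\alpha_\pm$. So (2) implies (3) and the statement about $d_P$. In the stable case $\Psi(\lambda)=\Psi(1)\lambda^{1/(1-\gamma)}$, and evaluating the infimum gives the right-hand side of (4).

**A first bound.** Let $M_t(f)$ be the sum of $M_t^c(f)$ and the part of the last integral in (6) with $x\le1$. Apply (6) to $e_p(y)=e^{ip\cdot y}$. There are finitely many jumps with $x>1$, their compensator is at most $V\int_1^\infty x\,\pi(dx)$, and $\sup_tZ_t(1)<\infty$. Therefore
$$\tfrac12p^2\hat\rho_t(p)=M_t(e_p)+O(1),\tag{9}$$
uniformly in $t\le\infty$ and in $p$. We only use (9) for countably many $p$.

For real $f$ with $|f|\le1$, the process $\exp(M_t(f)-c_0V_t)$ is a supermartingale, where $c_0=\beta+\int_0^1x^2\pi(dx)$. Hence
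$$P\big(\sup_tM_t(f)>c_0V+u\big)\le e^{-u}.$$
Take $u=(3d+1)n$ and $f=\pm\cos p\cdot y,\ \pm\sin p\cdot y$, for the $O(e^{3dn})$ points $p\in e^{-2n}\mathbb Z^d$ with $|p|\le e^{n+1}$. The Borel–Cantelli lemma gives $\sup_t|M_t(e_p)|=O(n)$ at all these points. Since $\hat\rho_t$ has Lipschitz constant at most $\int|y|\rho(dy)$, we obtain
$$\sup_t\,p^2|\hat\rho_t(p)|=O(\log(2+|p|)),\qquad|\nabla F(p)|=O(\log(2+|p|)).\tag{10}$$
For the second bound, choose a smooth compactly supported $\chi$ equal to one near the support of $\rho$. Then $F=(2\pi)^{-d}F*\hat\chi$, and we differentiate $\hat\chi$ and use the first bound.

**Exponential martingales.** Given $p$, a phase $\vartheta$ and $\lambda\ge1$, let
$$f(y)=\cos(p\cdot y+\vartheta),\qquad h_x(u)=\lambda x\cos u-\ell(\lambda x).$$
The normalization is chosen so that $e^{h_x(u)}-1$ has mean zero in $u$. Let $\mathcal E_t$ be the stochastic exponential of
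$$U_t=\lambda M^c_t(f)+\int_{[0,t],\,x\le1}\big(e^{h_x(p\cdot y+\vartheta)}-1\big)\,d(J-\hat J).$$
It is a positive local martingale starting at one. The Doléans formula gives
$$\log\mathcal E_t=\lambda M_t(f)-\Lambda_t(\lambda)-\int g_1(p\cdot y+\vartheta)\,\rho_t(dy),$$
where
$$\Lambda_t(\lambda)=\frac{\beta\lambda^2}2V_t+\sum_{t_i\le t,\ x_i\le1}\ell(\lambda x_i),$$
$$g_1(u)=\frac{\beta\lambda^2}2\cos2u+\int_0^1\big(e^{h_x(u)}-1-\lambda x\cos u\big)\pi(dx).$$
The term $\Lambda_t$ does not depend on $p$, and $g_1$ has mean zero.

For periodic functions we use the submultiplicative norm $\|g\|=\sum_k2^{|k|}|\hat g(k)|$. In two variables the weight is $2^{|k|+|l|}$. From $\|h_x\|\le3\lambda x$ we get, for $x\le1$,
$$\|e^{h_x}-1\|\le3\lambda xe^{3\lambda},\qquad\|e^{h_x}-1-\lambda x\cos\|\le5\lambda^2x^2e^{3\lambda}.\tag{11}$$
Thus $\|g_1\|\le e^{C\lambda}$, with $C$ depending only on $\psi$. Expanding $g_1$ in its Fourier series and using (10), we find
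$$\log\mathcal E_t=\lambda M_t(f)-\Lambda_t(\lambda)+o(1)\qquad(n\to\infty),\tag{12}$$
uniformly in $t$, $\vartheta$, $|p|\ge e^{n-2}$ and $1\le\lambda\le n/\log n$.

Now fix $q>1$ and $A>1$. Let $\Gamma_n$ be the set of powers of $q$ in $[1,n/\log n]$, and put $L=dn$.

The compensator of $\Lambda_t(\lambda)$ is $V_t(\Psi(\lambda)-O(\lambda))$. If we stop when $V_t$ reaches a constant $v$, the compensated process has variance at most
$$v\int_0^1\ell(\lambda x)^2\pi(dx)\le v\lambda\Psi(\lambda).$$
Because $\alpha_->1$, we have $\sum_jq^j/\Psi(q^j)<\infty$. Chebyshev's inequality and the Borel–Cantelli lemma then give, almost surely,
$$\Lambda_\infty(q^j)\sim\Phi(q^j),\qquad j\to\infty.\tag{13}$$

**The upper bound.** Consider all
$$p\in n^{-2}\mathbb Z^d\ \text{ with }\ e^{n-2}\le|p|\le e^{n+1},\qquad\vartheta\in\tfrac{2\pi}n\{1,\dots,n\},\qquad\lambda\in\Gamma_n.$$
There are $O(e^Ln^{2d+1}\log n)$ triples. By Markov's inequality and Borel–Cantelli, almost surely $\mathcal E_\infty\le e^Ln^{2d+4}$ for all of them once $n$ is large. By (12),
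$$\lambda M_\infty(f)\le L+\Lambda_\infty(\lambda)+O(\log n).\tag{14}$$

By (8), values $\lambda<\lambda_L/2$ can be omitted from the infimum defining $K(L)$. Replacing a value $\lambda>A\lambda_L$ by $A\lambda_L$ raises $(L+\Phi(\lambda))/\lambda$ by at most $K(L)/A$. Rounding $\lambda$ down to a power of $q$ costs at most a factor $q$. Hence for large $n$ some $\lambda\in\Gamma_n$, comparable to $\lambda_L$, satisfies
$$\frac{L+\Phi(\lambda)}\lambda\le q(1+1/A)K(L).$$

Insert this $\lambda$ into (14) and use (13). Maximizing over $\vartheta$ recovers $|M_\infty(e_p)|$ up to a factor $\cos(\pi/n)$. By (9) we may replace this quantity by $|F(p)|$, and by (10) we may pass from the lattice to all $p$ with $e^{n-1}\le|p|\le e^n$. Since $K$ is increasing and unbounded, letting $q\downarrow1$ and $A\uparrow\infty$ along sequences yields
$$\limsup_{n\to\infty}F^*(e^n)/K(dn)\le1.\tag{15}$$

**The lower bound.** We first select frequencies whose martingales are nearly uncorrelated. Fix $0<\delta<1/4$ and a unit vector $\omega$, and let
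$$\mathcal P=\Big\{p\in e^{\delta n}\mathbb Z^d:\ \big|p-\tfrac12e^n\omega\big|\le\frac{e^n}{8n}\Big\}.$$
Its cardinality is $Q=e^{(1-\delta)L+O(\log n)}$, and its points satisfy $e^{n-2}\le|p|\le e^n$. For large $n$,
$$|kp+lp'|\ge e^{\delta n}\qquad\text{for distinct }p,p'\in\mathcal P\text{ and integers }0<|k|,|l|\le n.\tag{16}$$
Indeed, the left-hand side is at least $e^n/4$ if $k+l\ne0$, and equals $|k||p-p'|$ otherwise.

Let $\tau$ be the first time at which $V_t\ge n$, or $|\hat\rho_t(kp+lp')|\ge e^{-\delta n}$ for one of the combinations in (16). By (10), almost surely $\tau=\infty$ for all large $n$.

Take $\vartheta=0$ and write $\mathcal E^{p,\lambda}$ for the corresponding exponential. Set $T=e^{(1-2\delta)L}$. For $\lambda\in\Gamma_n$, let $\tau_p$ be the smaller of $\tau$ and the first time at which $\mathcal E^{p,\lambda}\ge T$. A jump multiplies $\mathcal E^{p,\lambda}$ by at most $e^\lambda$. So $Y_p=\mathcal E^{p,\lambda}_{\tau_p}$ is bounded by $Te^\lambda$ and has mean one.

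For $p\ne p'$ the predictable bracket is $\langle U^p,U^{p'}\rangle_t=\int g_2(p\cdot y,p'\cdot y)\rho_t(dy)$, where
$$g_2(u,u')=2\beta\lambda^2\cos u\cos u'+\int_0^1(e^{h_x(u)}-1)(e^{h_x(u')}-1)\,\pi(dx).$$
Only modes with $k\neq0$ and $l\ne0$ occur in $g_2$, and $\|g_2\|\le e^{C\lambda}$ by (11). Up to time $\tau$ the bracket is therefore bounded in absolute value by
$$e^{C\lambda}(e^{-\delta n}+n2^{-n})=e^{-\delta n+o(n)}.$$

By Yor's product formula, the product of the two stopped exponentials, divided by the exponential of their continuous bracket, is a positive local martingale. It follows that $E\,Y_pY_{p'}\le1+e^{-\delta n+o(n)}$, and so
$$\operatorname{Var}\Big(\frac1Q\sum_pY_p\Big)\le\frac{Te^\lambda}Q+e^{-\delta n+o(n)}\le e^{-\delta n+o(n)}.$$
We apply Chebyshev's inequality to this sum and Markov's inequality to two others. Almost surely, for all large $n$ and all $\lambda$ with $\lambda/q,\,q\lambda\in\Gamma_n$,
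$$\sum_pY_p\ge\frac Q2,\qquad\sum_p\mathcal E^{p,q\lambda}_{\tau_p}\le n^2Q,\qquad\sum_p\mathcal E^{p,\lambda/q}_\infty\le n^2Q.\tag{17}$$
Here $\tau_p$ is always the stopping time belonging to $\lambda$.

Next we choose $\lambda$. It may depend on $V$, since (17) holds for all values at once. Define a slope and an entropy by
$$\sigma(\lambda)=\frac{\Phi(q\lambda)-\Phi(\lambda)}{(q-1)\lambda},\qquad H(\lambda)=\lambda\sigma(\lambda)-\Phi(\lambda).$$
By (7), $0\le H\le q\Phi$ and $\sigma(q\lambda)\le q\sigma(\lambda)$. Let $\lambda$ be the largest power of $q$ such that
$$\lambda\le A\lambda_L\qquad\text{and}\qquad H(\lambda)\le(1-3\delta)L.\tag{18}$$
Every value below $\lambda_L/(4q)$ satisfies (18), so $\lambda$ is comparable to $\lambda_L$. Thus (17) applies for large $n$. By (7) and (13), $\Lambda_\infty=\Phi+o(L)$ at the three points $\lambda/q$, $\lambda$ and $q\lambda$.

We now remove the stopping. The difference $\Lambda_t(q\lambda)-q\Lambda_t(\lambda)$ is nondecreasing in $t$, and its final value is $(q-1)H(\lambda)+o(L)$. If $\tau=\infty$ and $\tau_p<\infty$, then $Y_p\ge T$. In this case (12) and (18) give
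$$Y_p\le T^{1-q}Y_p^q\le e^{(q-1)(H(\lambda)-\log T)+o(L)}\,\mathcal E^{p,q\lambda}_{\tau_p}\le e^{-(q-1)\delta L+o(L)}\,\mathcal E^{p,q\lambda}_{\tau_p}.$$
By the second bound in (17), these $p$ contribute $o(Q)$ to the first sum. Hence $\sum_p\mathcal E^{p,\lambda}_\infty\ge Q/4$.

Put $m_p=M_\infty(\cos p\cdot y)$. This last estimate, the third bound in (17), and (12) give
$$\sum_pe^{\lambda m_p}\ge Qe^{\Phi(\lambda)-o(L)},\qquad\sum_pe^{\lambda m_p/q}\le Qe^{\Phi(\lambda/q)+o(L)}.$$
The ratio of the two sums is at most $\exp((\lambda-\lambda/q)\max_pm_p)$. Since $L/\lambda=O(K(L))$,
$$\max_pm_p\ge\sigma(\lambda/q)-o(K(L))\ge q^{-2}\sigma(q\lambda)-o(K(L)).$$

By maximality, $q\lambda$ violates one of the conditions (18). If it violates the first, then
$$\sigma(q\lambda)\ge\frac{\Phi(q\lambda)}{q\lambda}\ge K(L)-\frac L{q\lambda}\ge(1-1/A)K(L).$$
If it violates the second, then
$$\sigma(q\lambda)=\frac{H(q\lambda)+\Phi(q\lambda)}{q\lambda}\ge K((1-3\delta)L)\ge(1-3\delta)K(L).$$
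By (9), $F^*(e^n)\ge\max_pm_p-O(1)$. Letting $q\downarrow1$, $A\uparrow\infty$ and $\delta\downarrow0$, and recalling (15), we get $F^*(e^n)\sim K(dn)$. Since $F^*$ is monotone and $K(dn+d)\sim K(dn)$, this proves (2) for the gas.

**One polymer.** Fix $v>0$ with $\mathbb N(V>v)>0$. This mass is finite by (A). Let $\nu$ have law $\mathbb N(\,\cdot\mid V>v)$, and from now on let $V$ denote its volume. Independently, let $\nu'$ be the sum of the polymers of volume at most $v$ in the gas, and call its volume $w$.

The laws of $\nu'$ and $\nu+\nu'$ arise by conditioning the gas to contain no polymer, or exactly one polymer, of volume above $v$. Both events have positive probability, so both measures satisfy (2) almost surely.

The definition of $K$ gives $K_V\le K_{V+w}\le(1+w/V)K_V$. If $w\le V$, replacing $\lambda$ by $\lambda\sqrt{V/w}$ and using (7) gives $K_w\le\sqrt{w/V}\,K_V$. Also, in obvious notation, $|F^*_\nu-F^*_{\nu+\nu'}|\le F^*_{\nu'}$. On the event $w\le V$ we conclude that
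$$\limsup_{R\to\infty}\Big|\frac{F^*_\nu(R)}{K_V(d\log R)}-1\Big|\le\frac wV+\sqrt{\frac wV}.$$
The left-hand side does not depend on $r$, while $w\to0$ in probability as $r\to0$. So it vanishes almost surely. Letting $v\to0$ proves (2) under $\mathbb N$, and hence in the canonical ensemble for almost every volume.

For stable polymers, changing the volume by a factor $c$ multiplies masses by $c$ and lengths by $c^{\gamma/2}$. This leaves (4) invariant, so (4) holds at every volume. The proof of (i) is complete.

**The Salem property.** Let $D$ be the metric of the tree in (ii). The coordinates of $W$ are independent centred Gaussian fields whose increments have variance $D$. Since the box dimension is finite, Dudley's entropy bound gives a version that is Hölder continuous of every order below $1/2$. Thus $\dim_HW(E)\le\min(d,2\dim_HE)$.

For a probability measure $\nu$ on the tree, let $X(p)=\int e^{ip\cdot W(u)}\nu(du)$. We claim that
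$$\langle|X(p)|^{2m}\rangle\le m!\,\langle|X(p)|^2\rangle^m.\tag{19}$$
Place charges $+1$ at $u_1,\dots,u_m$ and $-1$ at $v_1,\dots,v_m$. These points and the root span a finite tree. For a bond $b$ of length $|b|$ in this tree, let $c_b$ be the total charge on the side away from the root. Then
$$\Big\langle e^{ip\cdot\sum_i(W(u_i)-W(v_i))}\Big\rangle=e^{-\frac12p^2\sum_b|b|c_b^2}\le e^{-\frac12p^2\sum_b|b||c_b|},$$
because the $c_b$ are integers.

Move from the leaves towards the root and pair off opposite charges as soon as they meet. Exactly $|c_b|$ pairs are then joined through $b$. So $\sum_b|b||c_b|=\sum_iD(u_i,v_{j(i)})$ for some permutation $j$. Bounding this one term by the sum over all permutations and integrating against $\nu$ proves (19).

If $\dim_HE=0$ there is nothing more to prove. Otherwise take $0<\kappa<\dim_HE$. Frostman's lemma for compact metric spaces [20, Chapter 8] provides $\nu$ on $E$ giving mass at most $Cz^\kappa$ to every ball of radius $z$. Then
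$$\langle|X(p)|^2\rangle=\iint e^{-p^2D/2}\,d\nu\,d\nu\le C'|p|^{-2\kappa}.$$
By (19), $|X|^2$ exceeds $u\langle|X|^2\rangle$ with probability at most $2e^{-u/2}$. Apply this with $u$ a large multiple of $n$, at the points of $e^{-\kappa n}\mathbb Z^d$ with $|p|\le e^{n+1}$. Since $X$ is Lipschitz, Borel–Cantelli gives $|X(p)|^2=O(|p|^{-2\kappa}\log|p|)$ almost surely. Letting $\kappa\uparrow\dim_HE$ proves (ii). For Lévy trees we apply it conditionally on the tree.

**Finite volume.** We finally turn to (iii). Given the orders, the tree is uniform among $(N-2)!/\prod_vn_v!$ possibilities. Let $P_k$ be the mean number of ordered pairs of vertices at distance $k$, so that
$$\langle S(p)\rangle=N+\sum_{k\ge1}P_k\phi^k.$$

Fix distinct vertices $v_0,\dots,v_k$ with $1\le k\le N-2$, and put $\Sigma=\sum_{0<i<k}(n_{v_i}-1)$. If they form a path, then $m=n_{v_0}+n_{v_k}+\Sigma$ bonds leave it. Contract the path to one vertex of order $m$, count the resulting trees, and redistribute the $m$ bonds. This shows that the path is present with probability
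$$m\,\frac{(N-k-2)!}{(N-2)!}\prod_{0<i<k}n_{v_i}.$$
For fixed interior vertices, the sum of $m$ over the two endpoints is $(N-k)(N-k-1)(2+\Sigma)$.

Now draw $v_1,\dots,v_{k-1}$ without replacement from a deck of $N-2$ cards in which $v$ occurs $n_v$ times. The preceding count becomes
$$P_k=(N-k)\,E\big[(2+\Sigma)\,\mathbf 1\{v_1,\dots,v_{k-1}\text{ are distinct}\}\big].\tag{20}$$
This also holds for $k=N-1$, where both sides equal $2$ for a chain and $0$ otherwise. Each card contributes $s$ to $E\Sigma$, so $P_k\le N(2+(k-1)s)$. Summing over $k$ gives the upper bound in (5).

For the lower bound, condition on one of the cards showing $v$. Since $(n_v-1)^2\le(N-2)s$, the probability of a repetition is at most
$$k\,\frac{\sqrt{(N-2)s}}{N-3}+\frac{k^2}2\,\frac{(N-2)s}{(N-3)(N-4)}\le2\xi+\xi^2,\qquad\xi=k\sqrt{s/N},$$
where we used $N\ge10$. Being a probability, it is at most $3\xi$. Applying this to each term of $2+\Sigma$ in (20) gives
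$$P_k\ge N(2+(k-1)s)(1-k\varepsilon),$$
which is trivially true for $k\ge N$ as well. Finally,
$$\sum_{k\ge1}k(2+(k-1)s)\phi^k=\frac{2\phi}{(1-\phi)^2}+\frac{2s\phi^2}{(1-\phi)^3}\le\frac{2B}{1-\phi},$$
and the lower bound in (5) follows.

## References

[1] J. Ambjørn, B. Durhuus and T. Jonsson, *Quantum Geometry*, Cambridge University Press, 1997.

[2] H. Aoki, S. Iso, H. Kawai and Y. Kitazawa, Branched polymer revisited, hep-th/9909060; Scaling behaviors of branched polymers, hep-th/9910262.

[3] J. Ambjørn, B. Durhuus and T. Jonsson, Branched polymers re-revisited, preprint NBI-HE-99-36 (1999).

[4] T. Duquesne and J.-F. Le Gall, *Random Trees, Lévy Processes and Spatial Branching Processes*, Astérisque 281 (2002).

[5] T. Duquesne and J.-F. Le Gall, Probabilistic and fractal aspects of Lévy trees, Probab. Theory Relat. Fields 131 (2005) 553.

[6] D. Aldous, Tree-based models for random distribution of mass, J. Stat. Phys. 73 (1993) 625.

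[7] L. Devroye and S. Janson, Distances between pairs of vertices and vertical profile in conditioned Galton–Watson trees, arXiv:0812.3326.

[8] Z. Burda, J. Erdmann, B. Petersson and M. Wattenberg, Exotic trees, cond-mat/0207459.

[9] X. Duhalde and T. Duquesne, Exact packing measure of the range of ψ-super Brownian motions, arXiv:1407.4913.

[10] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985, Chapter 17.

[11] R. J. Adler and M. Lewin, Local time and Tanaka formulae for super Brownian and super stable processes, Stochastic Process. Appl. 41 (1992) 45.

[12] G. Halász, On a result of Salem and Zygmund concerning random polynomials, Studia Sci. Math. Hungar. 8 (1973) 369.

[13] A. Granville and K. Soundararajan, The distribution of values of $L(1,\chi_d)$, Geom. Funct. Anal. 13 (2003) 992.

[14] B. Derrida, Random-energy model: an exactly solvable model of disordered systems, Phys. Rev. B 24 (1981) 2613.

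[15] H. Lacoin, R. Rhodes and V. Vargas, Complex Gaussian multiplicative chaos, arXiv:1307.6117.

[16] C. M. Newman and W. Wu, Lee–Yang property and Gaussian multiplicative chaos, arXiv:1708.08820.

[17] C. Greenhill, M. Isaev, M. Kwan and B. D. McKay, The average number of spanning trees in sparse graphs with given degrees, arXiv:1606.01586.

[18] M. Camarri and J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, Electron. J. Probab. 5 (2000).

[19] N. El Karoui and S. Roelly, Propriétés de martingales, explosion et représentation de Lévy–Khintchine d'une classe de processus de branchement à valeurs mesures, Stochastic Process. Appl. 38 (1991) 239; Z. Li, *Measure-Valued Branching Markov Processes*, Springer, 2011, Chapter 7.

[20] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
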